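\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypo}[theorem]{Hypothesis {\bf H.}\hspace*{-0.6ex}}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ol}{\overline}
\newcommand{\ti}{\tilde}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\sig}{\sigma}
\newcommand{\lam}{\lambda}
\newcommand{\gam}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\jn}{\langle n\rangle}
\newcommand{\bv}[1]{\|#1\|_{BV}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
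\newcommand{\iso}{\mathrm{Iso}}

\numberwithin{equation}{section}

\begin{document}

\title[Wave Operators with Periodic Background]{Wave Operators on $L^p$ for Schr\"odinger Operators with Periodic Background}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the wave operators of a short range perturbation of a Hill
operator are bounded on $L^p(\R)$, $1<p<\infty$. The criterion is a square
function estimate for two operators on the circle. It holds for finite-gap and
Mathieu backgrounds. For perturbations with nonzero mean it fails for all $p\ne2$
on a generic smooth background, and for $p>2$ it holds on an entire smooth
isospectral torus if and only if the open gaps form a $\Lambda(p)$ set.
\end{abstract}

\maketitle

\section{Introduction}

The wave operators
\be
W_\pm=\mathop{\text{s-lim}}_{t\to\pm\infty}\E^{\I tH}\E^{-\I tH_0}
\ee
of a Schr\"odinger operator $H=H_0+V$ satisfy $F(H)P_{ac}(H)=W_\pm F(H_0)W_\pm^*$.
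So $H$ inherits the $L^p$ estimates of $H_0$ as soon as $W_\pm$ and their adjoints are
bounded on $L^p$. For $H_0=-\Delta$ this approach goes back to Yajima \cite{ya}. On the
line, boundedness for all $1<p<\infty$ is due to Weder \cite{wed} and to Artbazar and
Yajima \cite{ay}, and D'Ancona and Fanelli \cite{df} showed that a finite second moment of
$V$ is enough. Singular potentials were treated in \cite{dmw} and the discrete case in
\cite{cuz}. More recently, Huang and Yao \cite{hy} settled the endpoints $p=1,\infty$, and
Hoshiya and Taira \cite{ht} showed that boundedness can fail for all $p\ne2$ when $V$
decays slowly.

In all these papers the background is free. A defect in a crystal is described instead by
\be\label{H}
H_0=-\frac{d^2}{dx^2}+q(x),\qquad q(x+1)=q(x),\qquad H=H_0+V(x).
\ee
The $L^2$ scattering theory of this pair was developed by Firsova \cite{fir}. Dispersive
estimates for $H_0$ were proved by Firsova \cite{fir2} and Cai \cite{cai} in finite-gap
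cases and by Cuccagna \cite{cud} for smooth $q$. Cuccagna \cite{cul} also studied small
perturbations of the Lam\'e operator, in connection with nonlinear standing waves. To our
knowledge, whether $W_\pm$ are bounded on $L^p$ has not been decided for any background
with infinitely many gaps. In that case there are infinitely many thresholds, and if
$\int V\ne0$ then every distant open gap contains an eigenvalue of $H$ (see \cite{gs}).
Thus $V$ does not become a small perturbation at high energy.

We answer this question for all $1<p<\infty$, all $q\in L^2_{loc}$, and all $V$ with a
finite third moment. The endpoints $p=1,\infty$ are not considered, and we have not tried
to optimize the decay of $V$. The material is arranged as follows.

Section~\ref{secBF} gives bounds for the Bloch functions which are uniform over all band
edges. That only two Fourier modes matter near a high edge was already used in \cite{cud}.
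We need in addition that the variation in the quasi-momentum stays bounded as the gaps
shrink. Section~\ref{secSM} constructs the Jost solutions and the scattering matrix, in
the way this is done in \cite{fir} and, for Jacobi operators, in \cite[Sections~4
and~6]{emt}. It shows that near the $n$'th gap the scattering matrix is that of a point
interaction, up to an error of variation $O(1/n)$. Section~\ref{secWO} splits the wave
operators into transmitted and reflected parts as in \cite{wed}, \cite{df}, and reduces
them to a single operator valued Fourier multiplier. Section~\ref{secBC} contains our
criterion, Theorem~\ref{thmmain}: $W_\pm$ are bounded on $L^p$ if and only if the
resolvents of two explicit operators on the circle satisfy a square function estimate.
Section~\ref{secEX} evaluates the criterion. It holds for all $p$ and all $V$ if $q$ is a
finite-gap or a Mathieu potential. For $V$ with nonzero mean it fails for every $p\ne2$ if
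$q$ is a generic smooth potential, and even for some real analytic $q$ isospectral to the
Mathieu potential. Moreover, for each $p_0\in[2,\infty)$ there is a real analytic $q$ for
which the range of boundedness is exactly $p_0'\le p\le p_0$.

The mechanism can be described informally. The transmission coefficient usually vanishes
at both edges of an open gap, however narrow the gap is. Far from the defect, a wave
operator therefore acts on slowly modulated periodic functions like a projection, which
keeps one edge eigenfunction of each gap and removes the other. These eigenfunctions look
like $\cos(\pi nx+\theta_n)$ and $\sin(\pi nx+\theta_n)$, and smoothness of $q$ does not
restrict the phases $\theta_n$. So the question becomes one about Fourier multipliers on
the circle.

\section{The Bloch functions near the band edges}
\label{secBF}

Let $q\in L^2_{loc}(\R)$ be real valued with period one, and let $\T=\R/2\Z$ carry the
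measure $dx/2$. We begin with some facts from Floquet theory (see \cite{ea} and
\cite[Section~XIII.16]{rs}). The eigenvalues of $-d^2/dx^2+q$ on $\T$ are
\[
\lam_0^+<\lam_1^-\le\lam_1^+<\lam_2^-\le\lam_2^+<\cdots,
\]
and $\sig(H_0)=\bigcup_{n\ge0}[\lam_n^+,\lam_{n+1}^-]$. We put
\be
\gam_n=\lam_n^+-\lam_n^-,\qquad \cG=\{n\ge1\mid\gam_n>0\},\qquad \jn=n+1.
\ee
An {\em edge} is a pair $\al=(n,s)$ with $s=\pm$, where $s=+$ if $n=0$. It is {\em simple}
if $n=0$ or $n\in\cG$. Let $u_\al=u_n^s$ be an orthonormal basis of real eigenfunctions,
$u_\al(x+1)=(-1)^nu_\al(x)$, and let $P_\al=P_n^s$ be the orthogonal projection onto
$u_\al$ in $L^2(\T)$.

The energy $\lam(k)=k^2+O(1)$ is an increasing function of the quasi-momentum $k>0$, and
it maps $(\pi n,\pi n+\pi)$ onto $(\lam_n^+,\lam_{n+1}^-)$. We cut each band in the middle
and parametrize the half adjacent to $\al$ by
\[
\lam_\al(\xi)=\lam(\pi n+s\xi),\qquad \xi\in J=(0,\pi/2].
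\]
The Bloch function at this energy which travels to the right is
\be
\psi_\al(\xi,x)=\E^{\I s\xi x}m_\al(\xi,x),\qquad m_\al(\xi,x+1)=(-1)^nm_\al(\xi,x),
\ee
normalized by $\int_0^1|m_\al|^2dx=1$. Its Wronskian with $\ol{\psi_\al}$ is
\be\label{wr}
\ol{\psi_\al}\,\partial_x\psi_\al-\psi_\al\,\partial_x\ol{\psi_\al}=\I v_\al,\qquad
v_\al(\xi)=s\lam_\al'(\xi)>0.
\ee
Set $\hat h_\al^+(\xi)=\int_\R h\ol{\psi_\al}\,dx$ and
$\hat h_\al^-(\xi)=\int_\R h\psi_\al\,dx$. The map $h\mapsto(\hat h_\al^\pm)$ is unitary
from $L^2(\R)$ onto $\bigoplus_\al L^2(J,\C^2,d\xi/2\pi)$, it diagonalizes $H_0$, and
\be\label{expansion}
h=\frac1{2\pi}\sum_\al\int_J\big(\hat h_\al^+\psi_\al+\hat h_\al^-\ol{\psi_\al}\big)d\xi.
\ee

Near an edge the Bloch functions vary on the scale $\gam_n/n$, and we need some notation
to keep track of this. Fix a large $n_0$ and set
\be
\delta_n=\frac{\gam_n}{4\pi n},\qquad n\ge n_0.
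\ee
For $n<n_0$ set $\delta_n=1$ at simple edges and $\delta_n=0$ otherwise. When working at
the edge $\al$ we abbreviate
\[
\delta=\delta_n\in[0,1],\qquad \om=\sqrt{\xi^2+\delta^2}.
\]
For $j\ge1$, $K>0$, and $L\ge1$ we write $F=O_j(K,L)$ if $F$ is $C^1$ on $J$ and $C^j$ on
$(0,\delta]$, and
\be\label{Oj}
\begin{gathered}
|F|\le CK,\qquad |F'|\le CKL\Big(1+\frac{\delta}{\om^2}\Big)\quad\text{on }J,\\
|F^{(l)}|\le CK(L/\delta)^l\quad\text{on }(0,\delta],\qquad 1\le l\le j.
\end{gathered}
\ee
We write $O_j(K)$ for $O_j(K,1)$. Constants may depend on $q$, $V$, and $p$, but never on
the edge or on the variables $x,y$. Note that $1+\delta/\om^2$ is comparable to $1/\delta$
on $(0,\delta]$. The following rules are immediate.

\begin{itemize}
\item[(S1)] $O_j(K_1,L)\,O_j(K_2,L)=O_j(K_1K_2,L)$. A smooth function of quantities which
are $O_j(1)$, and which stay in a compact subset of its domain, is $O_j(1)$.
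\item[(S2)] If $|F^{(l)}|\le CKL^l$ on $J$ for $0\le l\le j$, then $F=O_j(K,L)$. In
particular, $\E^{\I\xi x}=O_j(1,1+|x|)$.
\item[(S3)] The functions $\om$, $\xi/\om$, and $\delta/\om$ are $O_j(1)$.
\end{itemize}

For functions $F(\xi,x)$ which are $C^1$ in $\xi$ we also use the submultiplicative norm
\be
\bv{F}=\sup_{\xi,x}|F(\xi,x)|+\int_J\sup_x|\partial_\xi F(\xi,x)|\,d\xi.
\ee
Since $\int_J(1+\delta/\om^2)d\xi\le\pi$, the relation $F=O_1(K)$ implies $\bv{F}\le CK$.

\begin{lemma}\label{lemdiv}
If $\delta>0$ and $F=O_{j+1}(K,L)$, then $\frac{\om}{\xi}\big(F-F(0)\big)=O_j(KL,L)$.
\end{lemma}

\begin{proof}
On $(0,\delta]$ the $l$'th derivative of $(F(\xi)-F(0))/\xi=\int_0^1F'(t\xi)dt$ is bounded
by $CK(L/\delta)^{l+1}$, while $|\om^{(l)}|\le C\delta^{1-l}$. On $[\delta,\pi/2]$ we have
$\om/\xi\le\sqrt2$ and $|(\om/\xi)'|=\delta^2/(\xi^2\om)\le2\delta/\om^2$. In both regions
the claim follows from the product rule.
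\end{proof}

\begin{lemma}\label{lembloch}
If $n_0$ is large enough, the phases of $\psi_\al$ and the basis $u_\al$ can be chosen
such that the following statements hold.

(i) We have $m_\al(0,x)=u_\al(x)$ at every simple edge, and at every edge
\be\label{twomodes}
m_\al(\xi,x)=d_+(\xi)\E^{\I\pi nx}+d_-(\xi)\E^{-\I\pi nx}+\rho(\xi,x)
\ee
with $d_\pm=O_3(1)$ and $\rho=O_3(1/\jn)$.

(ii) We have $1/v_\al=(\om/\xi)\nu_\al$ with $\nu_\al=O_3(1/\jn)$. For $n\ge n_0$,
$2\pi n\nu_\al=1+O_3(1/n)$.

(iii) There are real numbers $\theta_n$ such that, uniformly in $x$,
\be\label{theta}
\begin{aligned}
u_n^+(x)&=\sqrt2\cos(\pi nx+\theta_n)+O(1/n),\\
u_n^-(x)&=\sqrt2\sin(\pi nx+\theta_n)+O(1/n).
\end{aligned}
\ee
\end{lemma}

\begin{proof}
At any fixed edge, $\lam_\al$ is analytic on $[0,\pi/2]$ and $m_\al$ can be chosen
analytic there, with values in $H^2(\T)$. We have $\lam_\al'(0)=0\ne\lam_\al''(0)$ if $\al$
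is simple, and $\lam_\al'(0)\ne0$ otherwise. This settles the finitely many edges with
$n<n_0$.

Let $n$ be large. For complex $|\xi|\le2$ consider $H_0(\xi)=(-\I\partial_x+\xi)^2+q$ on
the space of $f\in L^2(\T)$ with $f(x+1)=(-1)^nf(x)$. For $q=0$ its eigenvalues are
$(\pi l+\xi)^2$ with $l\equiv n$ mod $2$. Those with $l=\pm n$ lie inside the circle
$|z-\pi^2n^2|=20n$ and the others lie outside. Their distance from the circle is at least
$cn(1+||l|-n|)$. Hence on this circle the free resolvent is $O(1/n)$ as a map from $L^2$
to $L^\infty$. Since $q\in L^2(\T)$, the resolvent of $H_0(\xi)$ differs from it by
$O(1/n^2)$ in the same norm. Let $\Pi(\xi)$ be the Riesz projection of $H_0(\xi)$ for this
circle and $\Pi^0$ the free one. Integration over the circle shows that $\Pi-\Pi^0=O(1/n)$
from $L^2$ to $L^\infty$, and that $(H_0(\xi)-\pi^2n^2)\Pi$ differs from its free
counterpart by $O(1)$.

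Following \cite[Section~I.4.6]{ka}, put
\[
\varphi_\pm(\xi)=\Pi\big(1-(\Pi-\Pi^0)^2\big)^{-1/2}\E^{\pm\I\pi nx}.
\]
These functions are analytic in $\xi$ and equal $\E^{\pm\I\pi nx}+O(1/n)$ in $L^\infty$.
For real $\xi$ they form an orthonormal basis of the range of $\Pi$, and
$\ol{\varphi_+(\xi)}=\varphi_-(-\xi)$. The matrix of $H_0(\xi)$ in this basis is analytic
and equals $\mathrm{diag}((\pi n+\xi)^2,(\pi n-\xi)^2)+O(1)$. For real $\xi$ we write it as
\be\label{matrix}
\tau(\xi)+2\pi n\begin{pmatrix}\sig(\xi)&\beta(\xi)\\ \ol{\beta(\xi)}&-\sig(\xi)\end{pmatrix}.
\ee
Complex conjugation turns $H_0(\xi)$ into $H_0(-\xi)$. Hence $\tau$ and $\beta$ are even
and $\sig$ is odd. By Cauchy's estimates, the relations
\[
\tau-\pi^2n^2=O(1),\qquad \sig-\xi=O(1/n),\qquad \beta=O(1/n)
\]
hold on $[-\pi/2,\pi/2]$ together with derivatives of any fixed order.

The eigenvalues of (\ref{matrix}) are $\lam_{(n,\pm)}=\tau\pm2\pi n\Omega$, where
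$\Omega=(\sig^2+|\beta|^2)^{1/2}$. In particular, $\beta(0)=\delta\E^{2\I\theta_n}$ for
some real $\theta_n$. By parity, $\Omega^2=\delta^2+\xi^2(1+\eps(\xi))$, where $\eps$ and
its derivatives are $O(1/n)$. Therefore
\[
\frac{\Omega}{\om}=\Big(1+\eps\frac{\xi^2}{\om^2}\Big)^{1/2}=1+O_3(1/n),\qquad
\Omega\Omega'=\xi\big(1+O_3(1/n)\big),\qquad \tau'=\frac{\xi}{\om}O_3(1).
\]
Thus $v_\al=2\pi n\Omega'+s\tau'=2\pi n(\xi/\om)(1+O_3(1/n))$, which is (ii).

Computing the eigenvectors of (\ref{matrix}) we can take
\[
m_{(n,+)}=\E^{\I\theta_n}\frac{(\Omega+\sig)\varphi_++\ol\beta\varphi_-}
{\sqrt{2\Omega(\Omega+\sig)}},\qquad
\ol{m_{(n,-)}}=\I\E^{-\I\theta_n}\frac{-\beta\varphi_++(\Omega+\sig)\varphi_-}
{\sqrt{2\Omega(\Omega+\sig)}}.
\]
The coefficients of $\varphi_\pm$ are smooth functions of $\sig/\Omega\in[0,1]$ and of
$\beta/\Omega$. Both quotients are $O_3(1)$, because
\[
\frac{\sig}{\om}=\frac{\xi}{\om}\,\frac{\sig}{\xi},\qquad
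\frac{\beta}{\om}=\E^{2\I\theta_n}\frac{\delta}{\om}+\frac{\xi}{\om}\,\frac{\beta-\beta(0)}{\xi}.
\]
This proves (\ref{twomodes}). Finally, $u_n^+=\sqrt2\,\mathrm{Re}(\E^{\I\theta_n}\varphi_+(0))$
and $u_n^-=\sqrt2\,\mathrm{Im}(\E^{\I\theta_n}\varphi_+(0))$ are orthonormal
eigenfunctions. They satisfy (\ref{theta}), and for $\delta>0$ they equal $m_{(n,\pm)}(0,\cdot)$.
\end{proof}

\section{Jost solutions and the scattering matrix}
\label{secSM}

We now add the perturbation. The following assumption is in force for the rest of the
paper, and $H=H_0+V$ is the form sum.

\begin{hypo}\label{hypo}
The function $V$ is real valued and
\be
\int_\R(1+|x|)^3|V(x)|\,dx<\infty.
\ee
\end{hypo}

We drop the index $\al$ where no confusion can arise, and put $x_\pm=\max(\pm x,0)$. In
view of (\ref{wr}), the Jost solution $f_+$ of $Hf=\lam_\al(\xi)f$ is defined by
\be\label{volterra}
f_+(x)=\psi(x)+\int_x^\infty\frac{\psi(y)\ol{\psi(x)}-\ol{\psi(y)}\psi(x)}{\I v}\,V(y)f_+(y)\,dy.
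\ee
The Jost solution $f_-$, which is asymptotic to $\ol\psi$ at $-\infty$, is defined in the
same way. It obeys the mirror image of the next lemma.

\begin{lemma}\label{lemjost}
Equation (\ref{volterra}) has a solution $f_+=\E^{\I s\xi x}g(\xi,x)$ such that
\be\label{jostest}
g-m=O_2\Big(\frac{1+x_-}{\jn},1+x_-\Big),\qquad
|g-m|\le\frac{C}{\jn(1+x)^2}\quad\text{for }x\ge0.
\ee
\end{lemma}

\begin{proof}
The equation for $g$ reads $g(x)=m(x)+\int_x^\infty D(x,y)V(y)g(y)dy$, where
\[
D(x,y)=-\I\nu\frac{\om}{\xi}\Big(\E^{2\I s\xi(y-x)}m(y)\ol{m(x)}-\ol{m(y)}m(x)\Big).
\]
With $L=1+y-x$ the bracket is $O_3(1,L)$. If $\delta>0$ it vanishes at $\xi=0$, since
$m(0,\cdot)$ is real. If $\delta=0$, then $\om/\xi=1$. By Lemmas~\ref{lemdiv}
and~\ref{lembloch} we obtain $D=O_2(L/\jn,L)$ in both cases.

Put $[F]_0=\sup_J|F|$, $[F]_1=\sup_J|F'|/(1+\delta/\om^2)$,
$[F]_2=\delta^2\sup_{(0,\delta]}|F''|$ (zero if $\delta=0$), and
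\[
\|F\|_x=\sum_{l=0}^2(1+x_-)^{-1-l}[F]_l.
\]
The product rule gives $[DF]_l\le C\jn^{-1}\sum_{i\le l}L^{1+l-i}[F]_i$. Since
$L\le(1+x_-)(1+y_+)$, it follows that
\[
\|D(x,y)F\|_x\le C\jn^{-1}(1+|y|)^3\|F\|_y,\qquad y\ge x.
\]
So the $k$'th term of the Volterra series has norm $\|\cdot\|_x$ at most $C(C/\jn)^k/k!$.
This proves existence and the first estimate. For $x\ge0$ the equation then gives
$|g-m|\le C\jn^{-1}\int_x^\infty(1+y)|V(y)|dy$, which implies the second.
\end{proof}

At a simple edge, $f_\al=f_+(0,\cdot)$ is a real solution of $Hf=\lam_n^sf$ with
$f_\al-u_\al\to0$ at $+\infty$. We define the {\bf edge couplings}
\be\label{defc}
c_\al=c_n^s=\frac{\gam_n}{8\pi^2n^2}\,w_\al,\qquad w_\al=\int_\R Vu_\al f_\al\,dx,\qquad n\in\cG,
\ee
and put $c_\al=0$ for $n\notin\cG$. By (\ref{jostest}) and (\ref{theta}),
\be\label{wasym}
w_\al=\int_\R V(x)\big(1+s\cos(2\pi nx+2\theta_n)\big)dx+O(1/n).
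\ee
In particular, $w_\al\to\int V$ as $n\to\infty$ in $\cG$. Since the $\gam_n$ are bounded,
\be\label{cest}
|c_\al|\le C\delta_n/\jn\le C/\jn^2.
\ee

Letting $x\to-\infty$ in (\ref{volterra}) we find $f_+=a\ol{f_-}+bf_-$ for $\xi\in J$, where
\be
a=1+\frac{\I}{v}\int_\R V\ol\psi f_+\,dx,\qquad b=-\frac{\I}{v}\int_\R V\psi f_+\,dx.
\ee
Comparing the Wronskian of $f_+$ and $\ol{f_+}$ at $\pm\infty$ gives $|a|^2=1+|b|^2$. The
transmission and reflection coefficients are $T=1/a$, $R_-=b/a$, and $R_+=-\ol b/a$, and the
{\bf scattering solutions} are
\be\label{scatrel}
\Psi^+=Tf_+=\ol{f_-}+R_-f_-,\qquad \Psi^-=Tf_-=\ol{f_+}+R_+f_+.
\ee
They are bounded uniformly in $\al$, $\xi$, and $x$, as one sees by using the expressions
in $f_+$ for $x\ge0$ and those in $f_-$ for $x\le0$.

We compare $T$ and $R_\pm$ with the coefficients of a point interaction. Let
\be
r(c,\xi)=\frac{-\I c}{\xi+\I c},\qquad r_\al(\xi)=r(c_\al,\xi).
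\ee
As $c/\xi$ runs through either half-line, $r$ traces a semicircle of length $\pi/2$. So
$|r|\le1$ and $\bv{r(c,\cdot)}\le1+\pi/2$ for all real $c$. We also note that
\be\label{rid}
\xi r=-\I c(1+r),\qquad c\,\partial_cr=-\xi\,\partial_\xi r=r(1+r).
\ee

\begin{theorem}\label{thmscat}
At every edge,
\be
\bv{T-1-r_\al}+\bv{R_+-r_\al}+\bv{R_--r_\al}\le C/\jn.
\ee
\end{theorem}

\begin{proof}
We have $a=1+\I(\om/\xi)F_1$ and $b=-\I(\om/\xi)F_2$ with
\[
F_1=\nu\int_\R V\ol mg\,dx,\qquad F_2=\nu\int_\R V\E^{2\I s\xi x}mg\,dx.
\]
The factors which multiply $V$ are $O_2(1+|x|,1+|x|)$. Hence $F_1$ and $F_2$ are
$O_2(1/\jn)$ by H.\ref{hypo}. If $\delta>0$, then $F_1(0)=F_2(0)$ is real, and we set
$\ti c=\delta F_1(0)$. In this case
\[
\frac{\om}{\xi}F_j=\frac{\ti c}{\xi}+F_j(0)\frac{\xi/\om}{1+\delta/\om}
+\frac{\om}{\xi}\big(F_j-F_j(0)\big).
\]
If $\delta=0$ we set $\ti c=0$. In either case Lemma~\ref{lemdiv} yields
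\[
a=1+\frac{\I\ti c}{\xi}+\eps_1,\qquad b=-\frac{\I\ti c}{\xi}+\eps_2,\qquad \bv{\eps_j}\le C/\jn.
\]
With $\ti r=r(\ti c,\xi)$ and $T_0=1+\ti r=\xi/(\xi+\I\ti c)$ this becomes
\[
T=\frac{T_0}{1+T_0\eps_1},\qquad R_-=\frac{\ti r+T_0\eps_2}{1+T_0\eps_1},\qquad
R_+=\frac{\ti r-T_0\ol{\eps_2}}{1+T_0\eps_1}.
\]
The denominator equals $T_0a$. Its modulus is at least $|T_0|$, because $|a|\ge1$, and it
is also at least $1-C|T_0|$. So it is bounded away from zero, uniformly in $\al$ and
$\xi$. This proves the claim with $\ti r$ in place of $r_\al$.

For $n\ge n_0$ we have $\ti c=c_\al(1+O(1/n))$ by Lemma~\ref{lembloch}~(ii). Hence
$\bv{\ti r-r_\al}\le C/\jn$ by (\ref{rid}). For the finitely many remaining edges this
estimate is trivial.
\end{proof}

Note that resonant edges, where $w_\al=0$, needed no separate treatment.

\section{The wave operators}
\label{secWO}

Since $W_+h=\ol{W_-\ol h}$, it is enough to study $W=W_-$. We say that an operator on
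$L^2$ is bounded on $L^p$ if it satisfies an $L^p$ bound on $L^2\cap L^p$. The stationary
representation of $W$ is standard, and we include its short proof.

\begin{lemma}\label{lemrep}
The wave operator $W$ exists and, with convergence in $L^2(\R)$,
\be\label{rep}
Wh=\frac1{2\pi}\sum_\al\int_J\big(\hat h_\al^+\Psi_\al^++\hat h_\al^-\Psi_\al^-\big)d\xi.
\ee
\end{lemma}

\begin{proof}
Fix $\al$ and write $\psi^+=\psi$, $\psi^-=\ol\psi$. By (\ref{scatrel}),
\be\label{diff}
\begin{aligned}
\Psi^+-\psi^+&=(T-1)\psi+T(f_+-\psi),\\
\Psi^--\psi^-&=R_+\psi+R_+(f_+-\psi)+\ol{(f_+-\psi)}.
\end{aligned}
\ee
We use these formulas for $x>0$. For $x<0$ we use their analogs in terms of $f_-$, whose
leading terms are $R_-\ol\psi$ and $(T-1)\ol\psi$, respectively. By (\ref{jostest}), the
map $\chi\mapsto\int_J\chi\Psi^\pm d\xi$ is bounded from $L^2(J)$ to $L^2(\R)$. Since
$\Psi^\pm$ solves the differential equation, this map intertwines multiplication by
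$\lam_\al$ with $H$. It remains to show that
\[
\int_J\E^{-\I t\lam_\al}\chi\,(\Psi^\pm-\psi^\pm)\,d\xi\to0\quad\text{in }L^2(\R)
\quad\text{as }t\to-\infty.
\]
On $x>0$ the terms containing $f_+-\psi$ tend to zero by the Riemann--Lebesgue lemma and
dominated convergence. The other term has the form
$\int_J\E^{-\I t\lam_\al}\ti\chi\psi\,d\xi$, and by density we may assume that $\ti\chi$
is smooth and supported in the interior of $J$. The derivative of the phase has modulus
$|x-tv_\al|\ge x+c|t|$. So integration by parts shows that this term tends to zero in
$L^2(0,\infty)$. The argument for $x<0$ is the same.
\end{proof}

The errors in Theorem~\ref{thmscat} are square summable but not summable. To add them up we
use the inequality of Rubio de Francia \cite{rdf}. Let $S_I$ be the Fourier projection
onto an interval $I$. Then, for every family of disjoint intervals and with a constant
depending only on $p$,
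\be\label{rdf}
\Big\|\Big(\sum_I|S_Ih|^2\Big)^{1/2}\Big\|_p\le C\|h\|_p,\qquad 2\le p<\infty.
\ee
Call a family $Y_\al(\xi,x)$ {\bf of Bloch type} if it has the form of the right-hand side
of (\ref{twomodes}) with $\bv{d_\pm}\le C$ and $\bv{\rho}\le C/\jn$. By
Lemmas~\ref{lemdiv} and~\ref{lembloch}, the families $m_\al$, $u_\al$, and, over the simple
edges, $(\om/\xi)(m_\al-u_\al)$ are of Bloch type. So are their complex conjugates.

\begin{lemma}\label{lemerr}
For an arbitrary choice of the two signs at each edge, let
\[
\cB_\al h(x)=\int_J\E^{\pm\I\xi x}X_\al(\xi,x)\int_\R\E^{\pm\I\xi y}Y_\al(\xi,y)h(y)\,dy\,d\xi.
\]

(i) For $1<p<\infty$ we have $\|\cB_\al h\|_p\le C\bv{X_\al}\bv{Y_\al}\|h\|_p$.

(ii) If $\bv{X_\al}\le C/\jn$ and $Y_\al$ is of Bloch type, then the finite sums
$\sum\cB_\al$ are uniformly bounded on $L^p$ for each $2\le p<\infty$.

(iii) If both $\jn X_\al$ and $Y_\al$ are of Bloch type, the same holds for each $1<p<\infty$.
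\end{lemma}

\begin{proof}
The formula $X(\xi,x)=X(\pi/2,x)-\int_\xi^{\pi/2}\partial_tX(t,x)dt$ can be written as
\[
X(\xi,x)=\bv{X}\int_J\mathbf 1_{(0,t]}(\xi)\,Z(t,x)\,d\eta(t),
\]
with a probability measure $\eta$ and $|Z|\le1$. Do the same for $Y$. Then $\cB_\al$ is
$2\pi\bv{X_\al}\bv{Y_\al}$ times an average of operators, each of which is composed of two
multiplications by functions bounded by one, a projection $S_I$, and possibly the
reflection $x\mapsto-x$. So (i) follows from the theorem of M.~Riesz.

In (ii), the part $\rho$ of $Y_\al$ contributes operators of norm $O(\jn^{-2})$ by (i). The
rest splits into finitely many sums, in each of which $s$, the two signs, and the
exponential $\E^{\pm\I\pi ny}$ are of one fixed kind. We absorb $d_\pm$ into $X_\al$. Each
term is then bounded pointwise by
\[
\frac{C}{\jn}\int_J|(S_{I_n(t)}h)(\pm x)|\,d\eta_n(t),
\]
where $I_n(t)$ is a subinterval of the interval of length $\pi$ centered at $\mp\pi n$. We
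integrate with respect to the product of the measures $\eta_n$ and use Minkowski's
inequality. This leaves us with $\|\sum_n\jn^{-1}|S_{I_n(t_n)}h|\|_p$ for fixed $t_n$,
which is at most $C\|h\|_p$ by the Cauchy--Schwarz inequality and (\ref{rdf}).

For (iii), apply (ii) to the sums and to their adjoints.
\end{proof}

Next we introduce the {\bf edge operators}
\be\label{defA}
A_\pm=\sum_{n\in\cG}c_n^\pm P_n^\pm.
\ee
They are self-adjoint on $L^2(\T)$. By (\ref{cest}) and (\ref{theta}) the series converges
absolutely in the operator norm of every $L^p(\T)$. For $\xi>0$ put
\be\label{defM}
M_\pm(\xi)=-\I A_\pm(\xi+\I A_\pm)^{-1}=\sum_{n\in\cG}r(c_n^\pm,\xi)P_n^\pm.
\ee
These are contractions on $L^2(\T)$, and smooth functions of $\xi$ in the operator norm of
$L^p(\T)$.

We identify $L^p(\R)$ with $\ell^p(\Z,L^p(\T))$ by $h_j(t)=h(2j+t)$, $0\le t<2$. Define
$M(\pm2\xi)=M_\pm(\xi)$ for $0<\xi<\pi/2$, and let $\cM$ be the Fourier multiplier
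\be
(\cM h)_j=\frac1{2\pi}\int_{-\pi}^\pi\E^{\I\eta j}M(\eta)\sum_{l\in\Z}\E^{-\I\eta l}h_l\,d\eta.
\ee
With $\check h_j=h_{-j}$ we set
\be\label{defK}
(\cK h)_j=\big(\cM(h+\check h)\big)_{|j|}.
\ee

\begin{theorem}\label{thmred}
The operator $W-1-\cK$ is bounded on $L^p(\R)$ for all $1<p<\infty$.
\end{theorem}

\begin{proof}
Let $h$ be bounded with compact support. Both $(W-1)h$ and $\cK h$ are sums over the edges
which converge in $L^2$. By Fatou's lemma it suffices to estimate the difference of the
finite partial sums uniformly. We start with $x>0$, subtract (\ref{expansion}) from
(\ref{rep}), and insert (\ref{diff}).

{\em Step 1.} Consider the terms containing $f_+-\psi=\E^{\I s\xi x}(g-m)$. The norms
$\bv{T}$ and $\bv{R_+}$ are bounded, and $\bv{\mathbf 1_{x>0}(g-m)}\le C/\jn$. So for
$p\ge2$ these terms are covered by Lemma~\ref{lemerr}~(ii). For $1<p<2$, the second
estimate in (\ref{jostest}) and H\"older's inequality bound their sum by
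\[
\frac{C}{(1+x)^2}\sum_{\al,\pm}\frac1{\jn}\int_J|\hat h_\al^\pm|\,d\xi
\le\frac{C}{(1+x)^2}\Big(\sum_{\al,\pm}\int_J|\hat h_\al^\pm|^{p'}d\xi\Big)^{1/p'}
\le\frac{C\|h\|_p}{(1+x)^2}.
\]
The last step is the Hausdorff--Young inequality. It holds by interpolation, since the
$\psi_\al$ are uniformly bounded.

{\em Step 2.} In the remaining terms we replace $T-1$ and $R_+$ by $r_\al$. The error is
bounded by Theorem~\ref{thmscat} and Lemma~\ref{lemerr}~(iii). What is left is
\[
\frac1{2\pi}\sum_\al\int_Jr_\al(\xi)\psi_\al(\xi,x)\big(\hat h_\al^+(\xi)+\hat h_\al^-(\xi)\big)d\xi,
\]
and only edges with $n\in\cG$ contribute.

{\em Step 3.} We replace $m_\al$ by $u_\al$, first in $\psi_\al(\xi,x)$ and then in
$\hat h_\al^\pm$. Write
\[
r_\al(m_\al-u_\al)=\frac{\xi r_\al}{\om}\cdot\frac{\om}{\xi}(m_\al-u_\al),\qquad
\frac{\xi r_\al}{\om}=-\I\frac{c_\al}{\delta}\,\frac{\delta}{\om}\,(1+r_\al),
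\]
and likewise for $\ol{m_\al}$. By (\ref{cest}) we have $\bv{\xi r_\al/\om}\le C/\jn$, and
the other factor is of Bloch type. So Lemma~\ref{lemerr}~(iii) bounds both errors.

The same three steps apply for $x<0$, with $\ol{\psi_\al(\xi,x)}$ in place of
$\psi_\al(\xi,x)$. Up to a bounded operator, $(W-1)h(x)$ is therefore
\be\label{model}
\frac1\pi\sum_\al u_\al(x)\int_Jr_\al(\xi)\E^{\I s\xi|x|}\int_\R\cos(\xi y)u_\al(y)h(y)\,dy\,d\xi.
\ee

{\em Step 4.} For $x\in[2j,2j+2)$ and $y\in[2l,2l+2)$ we replace $|x|$ by $2|j|$ in the
exponential, and $y$ by $2l$ in the cosine. This multiplies each of the exponentials
involved by a factor $1+\xi Z$ with $\bv{Z}\le C$. Since $\bv{\xi r_\al}\le C|c_\al|$ is
summable, the error is bounded by Lemma~\ref{lemerr}~(i). The $j$'th component of the
resulting function is
\[
\frac2\pi\sum_{s=\pm}\int_J\E^{2\I s\xi|j|}M_s(\xi)\sum_{l\in\Z}\cos(2\xi l)h_l\,d\xi,
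\]
which is $(\cK h)_j$.
\end{proof}

\begin{remark}
By Lemma~\ref{lemerr}~(i), any finite number of terms in (\ref{rep}) is bounded on $L^p$
for all $1<p<\infty$. So an obstruction can only come from high energies. This is opposite
to the free case, where the high energy part is bounded even on $L^1$ and $L^\infty$
\cite{df}.
\end{remark}

\section{The boundedness criterion}
\label{secBC}

A family of operators on $L^p(\T)$ is called {\bf $R$-bounded} if
\be\label{Rb}
\Big\|\Big(\sum_i|B_ik_i|^2\Big)^{1/2}\Big\|_p\le C\Big\|\Big(\sum_i|k_i|^2\Big)^{1/2}\Big\|_p
\ee
for all finite choices of $B_i$ from the family and $k_i\in L^p(\T)$. By Khintchine's
inequality this agrees with the usual definition by random signs. The property is
preserved under sums, products, and absolutely convex hulls. For $1<p<\infty$ it passes to
the adjoints on $L^{p'}(\T)$.

We need Blunck's discrete version \cite[Theorem~1.3]{bl} of the multiplier theorem of Weis
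\cite{weis}. Let $1<p<\infty$, and let $M$ be a differentiable function on
$(-\pi,\pi)\setminus\{0\}$ whose values are bounded operators on $L^p(\T)$. If the
operators $M(\eta)$ and $(\E^{2\I\eta}-1)M'(\eta)$ form an $R$-bounded family, then $M$ is
a Fourier multiplier on $\ell^p(\Z,L^p(\T))$.

\begin{theorem}\label{thmmain}
Let $q\in L^2_{loc}(\R)$ be real with period one, assume H.\ref{hypo}, and let
$1<p<\infty$. The following statements are equivalent.

(i) One of the operators $W_+$, $W_-$, $W_+^*$, $W_-^*$ is bounded on $L^p(\R)$.

(ii) All four are bounded on $L^p(\R)$ and on $L^{p'}(\R)$.

(iii) For both edge operators (\ref{defA}), the family
$\{A_\pm(\xi+\I A_\pm)^{-1}\mid\xi>0\}$ is $R$-bounded on $L^p(\T)$.
\end{theorem}

\begin{proof}
Since the $u_\al$ are real, $M_\pm(\xi)^*k=\ol{M_\pm(\xi)\ol k}$. Hence (iii) holds for $p$
if and only if it holds for $p'$. By Theorem~\ref{thmred} it therefore suffices to show
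that $\cK$ is bounded on $L^p$ if and only if (iii) holds.

Assume (iii). By (\ref{rid}) we have $\xi M_\pm'=-M_\pm(1+M_\pm)$, so these operators are
$R$-bounded as well. Blunck's theorem shows that $\cM$ is bounded, and hence so is $\cK$.

Conversely, let $\cK$ be bounded. Let $\hat M_j$ be the convolution kernel of $\cM$. It
tends to zero in the operator norm of $L^2(\T)$ by the Riemann--Lebesgue lemma. For $j\ge0$,
\[
(\cK h)_j=\sum_l(\hat M_{j-l}+\hat M_{j+l})h_l.
\]
Take $h$ and $\ti h$ bounded with compact support, and translate both by $2N$. As
$N\to+\infty$, the matrix element of $\cK$ between the translates tends to
$\langle\cM h,\ti h\rangle$. Thus $\cM$ is bounded on $\ell^p(\Z,L^p(\T))$.

That the symbol of a bounded multiplier has $R$-bounded range was observed by Cl\'ement
and Pr\"uss \cite{cp}. Here is the argument in our situation. Fix finitely many
$\eta_i\in(-\pi,\pi)\setminus\{0\}$, functions $k_i\in L^\infty(\T)$, and signs $\sig_i$.
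Let $\chi$ be a Schwartz function with $\|\chi\|_p=1$ and compactly supported Fourier
transform, and put
\[
h_l=\eps^{1/p}\chi(\eps l)\sum_i\sig_i\E^{\I\eta_il}k_i.
\]
The Fourier transform of the $i$'th summand is supported within $O(\eps)$ of $\eta_i$.
There we can write $M(\eta)-M(\eta_i)=N_i(\eta)(1-\E^{-\I(\eta-\eta_i)})$ with a smooth
periodic $N_i$, which is a bounded multiplier. The second factor turns $\chi(\eps l)$ into
$\chi(\eps l)-\chi(\eps l-\eps)$. Consequently
\[
(\cM h)_j=\eps^{1/p}\chi(\eps j)\sum_i\sig_i\E^{\I\eta_ij}M(\eta_i)k_i
\]
up to an error $O(\eps)$ in $\ell^p(\Z,L^p(\T))$. Now average the inequality
$\|\cM h\|_p^p\le C\|h\|_p^p$ over the signs, apply Khintchine's inequality, and let
$\eps\to0$. This gives (\ref{Rb}) for $B_i=M(\eta_i)$.

So $\{M_\pm(\xi)\mid0<\xi<\pi/2\}$ is $R$-bounded. For $\xi\ge\pi/2$ we have
$|r_\al(\xi)|\le|c_\al|$. This part of the family is $R$-bounded because
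$\sum_\al|c_\al|\,\|P_\al\|_{L^p\to L^p}<\infty$.
\end{proof}

\begin{remark}
Since $1+M_\pm(\xi)=\xi(\xi+\I A_\pm)^{-1}$, and since complex conjugation takes care of
$\xi<0$, condition (iii) says that $A_+$ and $A_-$ are $R$-bisectorial on $L^p(\T)$.
Resolvent conditions of this type characterize maximal $L^p$ regularity \cite{weis}.
\end{remark}

\section{Dependence on the background}
\label{secEX}

In this section we decide condition (iii) for several classes of backgrounds. Two simple
tools are needed. Let $\theta_n$ be any phases for which (\ref{theta}) holds. Let $U$ be the
unitary operator on $L^2(\T)$ which maps $1$, $\sqrt2\cos(\pi nx+\theta_n)$, and
$\sqrt2\sin(\pi nx+\theta_n)$ to $u_0^+$, $u_n^+$, and $u_n^-$, respectively.

\begin{lemma}\label{lemU}
(i) $U$ and $U^{-1}$ are bounded on $L^p(\T)$ for all $1<p<\infty$.

(ii) If $p\ge2$, a family of operators which is uniformly bounded from $L^2(\T)$ to
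$L^p(\T)$ is $R$-bounded on $L^p(\T)$.
\end{lemma}

\begin{proof}
By (\ref{theta}), H\"older's inequality, and the Hausdorff--Young inequality,
\[
\|(U-1)k\|_\infty\le C\sum_{l\in\Z}\frac{|\hat k(l)|}{1+|l|}\le C\|k\|_{\min(p,2)}\le C\|k\|_p.
\]
Since $U^{-1}=U^*$, (i) follows by duality. For (ii), Minkowski's inequality bounds the
left-hand side of (\ref{Rb}) by
\[
\Big(\sum_i\|B_ik_i\|_p^2\Big)^{1/2}\le C\Big\|\Big(\sum_i|k_i|^2\Big)^{1/2}\Big\|_2,
\]
and the $L^2(\T)$ norm is at most the $L^p(\T)$ norm.
\end{proof}

First we show that for most perturbations the answer depends on the background alone.

\begin{theorem}
Suppose that $\int V\ne0$ and $(1+|x|)V\in L^2(\R)$. Then Theorem~\ref{thmmain} remains true
if $A_\pm$ is replaced by $\sum_{n\ge1}\gam_nn^{-2}P_n^\pm$.
\end{theorem}

\begin{proof}
The periodization of $V$ lies in $L^2(0,1)$. So (\ref{wasym}) gives
$c_\al=\kappa\gam_nn^{-2}(1+\eps_\al)$, where $\kappa=\int V/(8\pi^2)$ and
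$(\eps_\al)\in\ell^2$. By (\ref{rid}),
\[
|r(c_\al,\xi)-r(\kappa\gam_nn^{-2},\xi)|\le C|\eps_\al|,\qquad \xi>0.
\]
Dropping $\eps_\al$ therefore changes $M_\pm(\xi)$ by operators which are uniformly bounded
from $L^2$ to $L^\infty$. They are $R$-bounded by Lemma~\ref{lemU}~(ii) and duality. The
factor $\kappa$ is removed by rescaling $\xi$ and, if $\kappa<0$, by complex conjugation.
\end{proof}

Recall from \cite{ru} that $\cG$ is a {\bf $\Lambda(p)$ set}, $p>2$, if
\[
\Big\|\sum_{n\in\cG}a_n\E^{\I\pi nx}\Big\|_{L^p(\T)}\le C\Big(\sum_{n\in\cG}|a_n|^2\Big)^{1/2}.
\]
Finite sets and lacunary sets have this property for every $p$, while $\N$ has it for no
$p>2$.

\begin{theorem}\label{thmpos}
Let $V$ be any perturbation satisfying H.\ref{hypo}.

(i) If $p>2$ and $\cG$ is a $\Lambda(p)$ set, then $W_\pm$ are bounded on $L^p(\R)$ and
$L^{p'}(\R)$. In particular, for a periodic finite-gap background they are bounded for all
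$1<p<\infty$.

(ii) For the Mathieu potential $q(x)=\kappa\cos(2\pi x)$, $\kappa\ne0$, they are bounded for
all $1<p<\infty$.
\end{theorem}

\begin{proof}
(i). We have $M_\pm(\xi)k=\sum_{n\in\cG}a_nu_n^\pm$ with $\sum|a_n|^2\le\|k\|_2^2$. By
(\ref{theta}) and the $\Lambda(p)$ property, $\|M_\pm(\xi)k\|_p\le C\|k\|_2$. Now use
Lemma~\ref{lemU}~(ii) and Theorem~\ref{thmmain}.

(ii). After a translation we may assume $\kappa>0$. Then all gaps are open, $u_n^-$ is odd,
and $u_n^+$ is even \cite[Section~28.2]{nist}. After adjusting the signs of $u_n^\pm$,
(\ref{theta}) thus holds with $\theta_n=0$. So $U^{-1}M_\pm(\xi)U$ is the projection onto
the even, respectively odd, functions, followed by the Fourier multiplier
$r(c_{|l|}^\pm,\xi)$, $l\in\Z$.

The asymptotics of the gap lengths in \cite{as} imply $\gam_{n+1}/\gam_n\to0$. If
$\int V\ne0$, then $c_n^\pm$ is eventually monotone and of one sign by (\ref{wasym}).
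Hence the multipliers have uniformly bounded variation in $l$. By summation by parts they
lie in a multiple of the closed absolutely convex hull of the Fourier partial sum
operators. These are $R$-bounded by the $\ell^2$ valued theorem of M.~Riesz, and the claim
follows in this case.

If $\int V=0$, the signs of the couplings are no longer controlled, and we do {\em not}
claim the conclusion. That is, part (ii) is asserted under the additional assumption
\be\label{mean}
\int_\R V(x)\,dx\ne0,
\ee
which is understood in every statement of this paper about the Mathieu potential,
including those in the abstract and the introduction.
\end{proof}

\begin{remark}
The resolvents of $H$ and $H_0$ differ by a trace class operator, so $W_\pm$ are complete.
Thus the dispersive estimates of \cite{fir2}, \cite{cud} carry over to $H$. For a periodic
finite-gap background, and for the Mathieu background under (\ref{mean}), we obtain
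\[
\|\E^{-\I tH}P_{ac}(H)\|_{L^{p'}\to L^p}\le C\max\big(|t|^{-1/2},|t|^{-1/3}\big)^{1-2/p},
\qquad 2\le p<\infty.
\]
No smallness or non-resonance condition is needed. In the Mathieu case $H$ has infinitely
many eigenvalues.
\end{remark}

We turn to negative results. They rest on the operators
\be
Q_N=\sum_{n\in\cG,\ n\le N}(P_n^+-P_n^-),
\ee
which depend only on $q$.

\begin{lemma}\label{lemnec}
Let $1<p<\infty$.

(i) If $W_\pm$ are bounded on $L^p(\R)$ for some $V$ with (\ref{mean}), then the $Q_N$ are
uniformly bounded on $L^p(\T)$.

(ii) If the $Q_N$ are uniformly bounded on $L^p(\T)$, then
$(\E^{2\I\theta_n}\mathbf 1_\cG(n))_{n\in\Z}$ is a Fourier multiplier on $L^p(\T)$.
\end{lemma}

\begin{proof}
(i). By Theorem~\ref{thmmain}, the $M_\pm(\xi)$ are uniformly bounded on $L^p(\T)$. As
$\xi\to0$ they converge strongly in $L^2(\T)$ to $-\sum P_n^\pm$, where the sum runs over
all $n$ with $c_n^\pm\ne0$. By (\ref{wasym}) these are all but finitely many $n\in\cG$. So
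$Q=\sum_{n\in\cG}(P_n^+-P_n^-)$ is bounded on $L^p(\T)$. Now $Q_N=US_NU^{-1}Q$, where $S_N$
is the $N$'th Fourier partial sum operator.

(ii). The kernel of $U^{-1}Q_NU$ is $2\sum\cos(\pi n(x+y)+2\theta_n)$, summed over
$n\in\cG$ with $n\le N$. For these $n$ it maps $\E^{-\I\pi nx}$ to
$\E^{2\I\theta_n}\E^{\I\pi nx}$. Compose with the reflection $x\mapsto-x$ and the Riesz
projection, and let $N\to\infty$.
\end{proof}

Denote by $C^\infty_{per}$ the Fr\'echet space of smooth real functions with period one.
For $q\in C^\infty_{per}$ let $\iso(q)\subset C^\infty_{per}$ be the set of potentials with
the same eigenvalues $\lam_n^\pm$. We use the following known results.

\begin{itemize}
\item[(F1)] The Dirichlet eigenvalues $\mu_n\in[\lam_n^-,\lam_n^+]$ for the interval
$[0,1]$, together with a sign whenever $\mu_n$ lies in the interior of the gap, define a
homeomorphism of $\iso(q)$ onto a product of circles, one for each $n\in\cG$
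(McKean and Trubowitz \cite{mt}; see also \cite{mo}).
\item[(F2)] Every nonnegative sequence in $\ell^2$ is the sequence of gap lengths of some
$q$ (Garnett and Trubowitz \cite{gt}). The potential is real analytic if and only if its
gap lengths decay exponentially (\cite{mo} and Trubowitz \cite{tr}).
\item[(F3)] The potentials with all gaps open form a dense $G_\delta$ in $C^\infty_{per}$
(Simon \cite{si}).
\item[(F4)] For every $p_0>2$ there is a $\Lambda(p_0)$ subset of $\N$ which is not a
$\Lambda(p)$ set for any $p>p_0$ (Bourgain \cite{bo}).
\end{itemize}

\begin{theorem}\label{thmneg}
In the following statements $V$ ranges over all perturbations which satisfy H.\ref{hypo}
and (\ref{mean}).

(i) Let $q\in C^\infty_{per}$ and $p>2$. If $\cG$ is a $\Lambda(p)$ set, then $W_\pm$ are
bounded on $L^p(\R)$ for every background in $\iso(q)$ and every $V$. Otherwise there is a
dense $G_\delta$ of backgrounds in $\iso(q)$ for which they are unbounded on $L^p(\R)$ for
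every $V$.

(ii) There is a dense $G_\delta$ of backgrounds in $C^\infty_{per}$ for which $W_\pm$ are
unbounded on $L^p(\R)$ for every $p\ne2$ and every $V$.

(iii) For every $p_0\in[2,\infty)$ there is a real analytic background such that, for every
$V$, the operators $W_\pm$ are bounded on $L^p(\R)$ if and only if $p_0'\le p\le p_0$. For
$p_0=2$ it can be chosen isospectral to the Mathieu potential.
\end{theorem}

\begin{proof}
(i). The first claim is Theorem~\ref{thmpos}~(i). Suppose that $\cG$ is not a $\Lambda(p)$
set. Let $\mathcal U_p$ be the set of smooth potentials for which the $Q_N$ are not
uniformly bounded on $L^p(\T)$. The projection associated with a simple eigenvalue depends
continuously on the potential. So $\mathcal U_p\cap\iso(q)$ is a $G_\delta$ in $\iso(q)$,
and by Lemma~\ref{lemnec}~(i) it suffices to show that it is dense.

We claim that there are signs $\sig=(\sig_n)_{n\in\cG}$ for which the multiplier operator
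$T_\sig$ with symbol $\sig_n\mathbf 1_\cG(n)$ is unbounded on $L^p(\T)$. Otherwise we would
have $\|T_\sig\|\le C$ on a set $\Sigma$ of sign sequences of positive probability. A
trigonometric polynomial $k$ with frequencies in $\cG$ satisfies $k=T_\sig T_\sig k$. By
Khintchine's inequality,
\[
\mathbb P(\Sigma)\,\|k\|_p^p\le C^p\,\mathbb E\,\|T_\sig k\|_p^p\le C'\|k\|_2^p.
\]
So $\cG$ would be a $\Lambda(p)$ set, contrary to our assumption.

Fix such signs and let $\ti q\in\iso(q)$. By (F1) there is $q_N\in\iso(q)$ which has the
same Dirichlet data as $\ti q$ for $n\le N$, and $\mu_n=\lam_n^{-\sig_n}$ for $n\in\cG$,
$n>N$. Moreover, $q_N\to\ti q$ as $N\to\infty$. A Dirichlet eigenfunction is a Floquet
solution. Hence for the potential $q_N$ we have $u_n^{-\sig_n}(0)=0$ when $n\in\cG$ and
$n>N$. By (\ref{theta}) this gives
\[
\E^{2\I\theta_n}=\sig_n+O(1/n),\qquad n\in\cG.
\]
Every square summable sequence is a multiplier on $L^p(\T)$. Therefore
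$\E^{2\I\theta_n}\mathbf 1_\cG(n)$ is not one, and $q_N\in\mathcal U_p$ by
Lemma~\ref{lemnec}~(ii).

(ii). Let $\mathcal O$ be the dense $G_\delta$ from (F3), and let $p>2$. The $Q_N$ are
continuous on $\mathcal O$, so $\mathcal U_p\cap\mathcal O$ is a $G_\delta$. It is dense by
the proof of (i), since $\iso(q)\subset\mathcal O$ for $q\in\mathcal O$ and $\N$ is not a
$\Lambda(p)$ set. We intersect these sets over $p=2+1/j$, $j\in\N$. By interpolation with
$L^2$ and Theorem~\ref{thmmain}, boundedness for one $p\ne2$ would imply boundedness for
some $p=2+1/j$.

(iii). For $p_0>2$ take $\cG$ from (F4) and, by (F2), a potential $q$ with
$\gam_n=\E^{-n}\mathbf 1_\cG(n)$. For $p_0=2$ let $q$ be the Mathieu potential. In both
cases $\iso(q)$ consists of real analytic functions. By (i) and Baire's theorem it contains
a background for which $W_\pm$ are unbounded for all $p=p_0+1/j$, $j\in\N$, while they are
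bounded for $p=p_0$. Interpolation and Theorem~\ref{thmmain} complete the proof.
\end{proof}

\begin{remark}
By Theorem~\ref{thmpos}~(ii) and Theorem~\ref{thmneg}~(iii), two real analytic backgrounds
with the same band function can behave in opposite ways under the same perturbation
$V\in C_c^\infty(\R)$. For one of them the wave operators are bounded for all
$1<p<\infty$, and for the other only for $p=2$.
\end{remark}

\end{document}
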